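# A short proof of the tail asymptotics for the random sign Lindley recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vlasiou and Palmowski found the tail asymptotics of the stationary solution of $W\overset{d}{=}(X+YW)^+$, where $Y$ is a random sign, in the subexponential, intermediate and Cramér cases. They use three separate arguments, each resting on earlier theorems about tails. We prove all three results directly from the fixed-point equation. One comparison lemma bounds the normalised tail, and its upper and lower limits are then shown to coincide. The subexponential and intermediate cases become a single argument. No result on random sums, subexponential distributions, regular variation or renewal theory is used. We also restore a missing factor in the Cramér constant.

## 1. The theorem and earlier proofs

Let $X,Y,W$ be independent real random variables with $P(Y=1)=p$, $P(Y=-1)=q=1-p$, and
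$$W\overset{d}{=}(X+YW)^+ . \tag{1}$$
Write
$$u(x)=P(W>x),\qquad f(x)=P(X>x),\qquad x\in\mathbb R .$$
Let $X'$ be an independent copy of $X$. For $\gamma\ge0$, we say that $X\in\mathcal S(\gamma)$ if $f>0$ everywhere, $\varphi:=Ee^{\gamma X}<\infty$, and, as $x\to\infty$,
$$\frac{f(x-y)}{f(x)}\to e^{\gamma y}\quad(y\in\mathbb R),\qquad \frac{P(X+X'>x)}{f(x)}\to2\varphi . \tag{2}$$
Thus $\mathcal S(0)$ is the subexponential class. We call $X$ *non-lattice* if it is not concentrated on $d\mathbb Z$ for any $d>0$.

**Theorem.** *Let $0\le p\le1$, and let $W$ satisfy (1).*

**(A)** *If $X\in\mathcal S(\gamma)$ for some $\gamma\ge0$ and $p\varphi<1$, then $Ee^{\gamma YW}<\infty$ and*
$$P(W>x)\sim\frac{Ee^{\gamma YW}}{1-p\varphi}\,P(X>x).$$
*In particular, $P(W>x)\sim P(X>x)/(1-p)$ if $X$ is subexponential and $p<1$.*

**(B)** *If $X$ is non-lattice, $pEe^{\kappa X}=1$ for some $\kappa>0$, and $m:=E[Xe^{\kappa X}]<\infty$, then*
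$$P(W>x)\sim\frac{J}{pm}\,e^{-\kappa x},$$
*where $0<J/(pm)<\infty$ and*
$$J=\frac q\kappa+q\int_0^\infty e^{\kappa x}P(X-W>x)\,dx+p\int_{-\infty}^0e^{\kappa x}P(X+W\le x)\,dx . \tag{3}$$

These are the three theorems of Vlasiou and Palmowski [1]. Part (A) contains their Theorem 1 ($\gamma=0$) and Theorem 3 ($\gamma>0$). Part (B) is their Theorem 2 together with their Proposition 1. Section 5 shows that the constant in (A) equals theirs. It also shows that the constant $J/m$ printed in the arXiv version of [1] must read $J/(pm)$.

The standing assumptions $p<1$ and $P(X<0)>0$ of [1] ensure that $W$ exists. The proof below applies to every solution of (1), so it also covers the classical case $p=1$.

### Earlier proofs

The proofs in [1] run as follows.

| Case | Argument in [1] | Results it quotes |
|---|---|---|
| Subexponential | Time reversal, then bounds by the maximum of a geometrically stopped random walk | Asymptotics of that maximum [2], Kesten's bound |
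| Intermediate | A three-term representation through geometric sums, analysed term by term | Asymptotics of random sums in $\mathcal S(\gamma)$ [3], Breiman's theorem |
| Cramér | Passage to an equation for $e^W$ | Goldie's implicit renewal theorem [4], which rests on smoothing and the key renewal theorem on the line |

I know of no later proof of the full theorem, but there are other approaches to related problems.

- Zachary and Foss [5] treat $\mathcal S(\gamma)$ increments when $p=1$.
- Damek and Dyszewski [6] obtain a constant of the same form as in (A) for iterated Lipschitz maps that contract on average, when $\gamma>0$. They use a dominating perpetuity and a convolution lemma for $\mathcal S(\gamma)$.
- Korshunov [7] derives Cramér-type tails of perpetuities from a general theorem on asymptotically space-homogeneous Markov chains.

### What is new

The contribution is the proof. One truncation identity, applied to both $X+YW$ and $X+X'$, gives (A) directly from the definition (2). One comparison lemma supplies the upper bound in all three cases. In (B), this bound and the monotonicity of $u$ allow a direct passage to the limit, without a renewal measure, ladder heights or smoothing.

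Apart from elementary real analysis and integration theory, we use only Helly's selection theorem:

> A sequence of nondecreasing functions on $\mathbb R$ that is uniformly bounded on each bounded interval has a subsequence converging at every point.

The extra case $p=1$ also uses the strong law of large numbers.

Several of the devices are classical. Bounding a tail by a supersolution goes back to Lundberg's inequality. Grey [8] combined such a bound with a comparison of upper and lower limits; see also [6]. The tilted equation (10) is the starting point of Goldie [4]. Passing to a limit along an extremal sequence is the idea of Erdős, Feller and Pollard [9]. The remark on semigroups in Section 4 is also standard; see Feller [10, V.4a and XI.2]. Each device is proved here in the form needed.

## 2. An identity and a comparison lemma

For $a\ge0$ put
$$T_av(x)=E[v(x-X);\,x-X\ge a].$$
This operator is linear and order preserving, and it only uses the values of $v$ on $[a,\infty)$.

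Let $Z$ be independent of $X$, with tail $v(y)=P(Z>y)$. The event $\{X+Z>x,\ X>x-a\}$ equals $\{X+(Z\wedge a)>x\}$. Splitting according to whether $X>x-a$ therefore gives
$$P(X+Z>x)=P\big(X+(Z\wedge a)>x\big)+T_av(x). \tag{4}$$
Take $Z=YW$, whose tail on $[0,\infty)$ is $pu$. By (1),
$$u(x)=P\big(X+(YW\wedge a)>x\big)+p\,T_au(x),\qquad x\ge0. \tag{5}$$

Let $S_n$ be a random walk with steps distributed as $X$, independent of $W$. Under the hypotheses of either (A) or (B),
$$p^nP(W+S_n>x)\to0\qquad(n\to\infty) \tag{6}$$
for every $x$. This is obvious if $p<1$. If $p=1$, then $Ee^{sX}\le1$ for some $s>0$, and $X$ is not a.s. zero. Since $sX<e^{sX}-1$ when $X\neq0$, we get $EX\in[-\infty,0)$. Hence $S_n\to-\infty$ a.s., which gives (6).

**Lemma.** *Let $a,b\ge0$, and let $v:\mathbb R\to[0,\infty)$ be nonincreasing. Suppose that $v(b)\ge1$ and*
$$v(x)\ge f(x-a)+p\,T_av(x)\qquad\text{for all }x\ge b .$$
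*Then $u\le v$ on $\mathbb R$.*

*Proof.* Let $w=(u-v)^+$. Then $0\le w\le u$, and $w(x)=0$ for $x<b$. The first term on the right of (5) is at most $f(x-a)$, so subtraction gives $w(x)\le pT_aw(x)$ for $x\ge b$. Hence $w(x)\le pEw(x-X)$ for every real $x$. Iterating and using (6),
$$w(x)\le p^nEu(x-S_n)=p^nP(W+S_n>x)\to0 .\qquad\square$$

## 3. Proof of (A)

If $Z\le a$ is independent of $X$, then
$$\frac{P(X+Z>x)}{f(x)}=E\,\frac{f(x-Z)}{f(x)}\to Ee^{\gamma Z}\qquad(x\to\infty).$$
This follows from (2) by dominated convergence, since the integrand is at most $f(x-a)/f(x)$, which converges.

Apply this to $X'\wedge a$ in (4), and to $YW\wedge a$ in (5). For fixed $a$, as $x\to\infty$, we obtain
$$\frac{p\,T_af(x)}{f(x)}\to\rho_a:=p\big(2\varphi-Ee^{\gamma(X\wedge a)}\big),\qquad
\frac{u(x)-p\,T_au(x)}{f(x)}\to\alpha_a:=Ee^{\gamma(YW\wedge a)} . \tag{7}$$
As $a\to\infty$, monotone convergence gives $\rho_a\to p\varphi<1$ and $\alpha_a\to\alpha:=Ee^{\gamma YW}\in(0,\infty]$.

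**The ratio $u/f$ is bounded.** Fix $a$ and $\theta$ with $\rho_a<\theta<1$. By (7) and (2), there is $b\ge0$ such that
$$p\,T_af(x)\le\theta f(x)\quad\text{and}\quad f(x-a)\le2e^{\gamma a}f(x)\qquad(x\ge b).$$
Choose $K$ with $Kf(b)\ge1$ and $K\ge2e^{\gamma a}+\theta K$. The Lemma applies to $v=Kf$ and gives $u\le Kf$.

**The ratio converges.** Let $L_-\le L_+$ be the lower and upper limits of $u/f$ at infinity. Both are finite. Since $T_a$ only uses values on $[a,\infty)$, (7) gives, for every $a\geq0$,
$$\alpha_a+\rho_a\inf_{y\ge a}\frac{u(y)}{f(y)}\ \le\ L_-\ \le\ L_+\ \le\ \alpha_a+\rho_a\sup_{y\ge a}\frac{u(y)}{f(y)} .$$
Let $a\to\infty$. Then
$$\alpha+p\varphi L_-\le L_-\le L_+\le\alpha+p\varphi L_+ .$$
Hence $\alpha<\infty$ and $L_-=L_+=\alpha/(1-p\varphi)$. $\qquad\blacksquare$

## 4. Proof of (B)

Put $h(x)=e^{\kappa x}u(x)$.

**Step 1: $h$ is bounded.** The function $v(x)=e^{-\kappa x}/p$ satisfies $v(0)\ge1$ and
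$$v(x)=Ee^{\kappa(X-x)}\ge P(X>x)+E[e^{\kappa(X-x)};X\le x]=f(x)+p\,T_0v(x).$$
The Lemma with $a=b=0$ gives $0\le h\le1/p$.

**Step 2: two equations for $h$.** Define
$$k(x)=e^{\kappa x}\big[u(x)-pP(X+W>x)\big]. \tag{8}$$
By (1), the bracket equals $q+pP(X+W\le x)$ for $x<0$. For $x\ge0$ it equals $qP(X-W>x)$, which is at most $f(x)$. Since $Ee^{\kappa X}<\infty$, the function $e^{\kappa x}f(x)$ is integrable and tends to zero at infinity. Therefore
$$k\ge0,\qquad \lim_{x\to\infty}k(x)=0,\qquad \int_{\mathbb R}k=J<\infty . \tag{9}$$
Moreover $J>0$. Otherwise (3) would force $p=1$ and $X+W\ge0$ a.s. Then $W\overset d=W+S_n$ for all $n$, contradicting (6).

Let $\xi$ have the probability law $p\,e^{\kappa z}P(X\in dz)$. It has the same support as $X$. Since $ze^{\kappa z}$ is bounded for $z\le0$ and $m<\infty$, we have $E|\xi|<\infty$ and $E\xi=pm$. Equation (8) now reads
$$h(x)=Eh(x-\xi)+k(x). \tag{10}$$
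The integral $H(x)=\int_{-\infty}^xh$ is finite, because $h(x)\le e^{\kappa x}$. Integrating (10) gives $H(x)-EH(x-\xi)=\int_{-\infty}^xk$. With the usual sign convention when $\xi<0$, this says
$$E\int_0^\xi h(x-t)\,dt=\int_{-\infty}^xk . \tag{11}$$

**Step 3: a limit along an extremal sequence.** Let $L$ be either the upper or the lower limit of $h$ at infinity. It suffices to prove that
$$L\,pm=J \tag{12}$$
in both cases. Indeed, since $L\geq0$ and $J>0$, this gives $pm>0$ and $h(x)\to J/(pm)$.

Choose $x_n\to\infty$ with $h(x_n)\to L$. The functions
$$y\mapsto e^{\kappa y}h(x_n-y)=e^{\kappa x_n}u(x_n-y)$$
are nondecreasing and lie between $0$ and $e^{\kappa y}/p$. By Helly's theorem we may pass to a subsequence along which $h(x_n-y)\to\ell(y)$ for every $y$. The limit satisfies $0\le\ell\le1/p$, and $e^{\kappa y}\ell(y)$ is nondecreasing.

Put $x=x_n-y$ in (10) and (11). By (9) and dominated convergence,
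$$\ell(y)=E\ell(y+\xi),\qquad E\int_0^\xi\ell(y+t)\,dt=J\qquad(y\in\mathbb R). \tag{13}$$
Every value of $\ell$ lies between the lower and upper limits of $h$. So $\ell(0)=L$ is a global maximum or minimum of $\ell$. For independent copies $\xi_i$ of $\xi$, the first equation in (13) gives $\ell(0)=E\ell(\xi_1+\dots+\xi_j)$. Hence
$$\ell(\xi_1+\dots+\xi_j)=L\quad\text{a.s., for every }j\ge1 .$$
Let $G$ be the set of finite sums of points in the support of $\xi$. Every neighbourhood of a point of $G$ has positive probability under the law of some $\xi_1+\dots+\xi_j$. It therefore contains a point where $\ell=L$.

**Step 4: $\ell(y)\to L$ as $y\to\infty$.** Fix $\varepsilon>0$. Since $X$ is non-lattice, the additive group $G-G$ is dense in $\mathbb R$. So $G$ contains two points $s$ and $s+\delta$ with $0<\delta<\varepsilon$. It also contains a positive point, because $Ee^{\kappa X}\ge1$ and $X$ is not a.s. zero. Adding a multiple of that point, we may assume $s>0$.

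For each integer $n\ge s/\delta$, the points
$$ns+j\delta=(n-j)s+j(s+\delta),\qquad 0\le j\le n,$$
belong to $G$. They run from $ns$ to at least $(n+1)s$ in steps of length $\delta$. Thus, for all large $y$, each of the intervals $(y-\varepsilon,y)$ and $(y,y+\varepsilon)$ meets $G$, and so contains a point where $\ell=L$. The monotonicity of $e^{\kappa y}\ell(y)$ then gives
$$e^{-\kappa\varepsilon}L\le\ell(y)\le e^{\kappa\varepsilon}L .$$
Hence $\ell(y)\to L$.

Finally, let $y\to\infty$ in the second equation of (13). The inner integral is bounded in absolute value by $|\xi|/p$, so dominated convergence gives $L\,E\xi=J$. This is (12). $\qquad\blacksquare$

## 5. Comparison with the constants in [1]

The Theorem is now proved. This section only translates its constants into the notation of [1].

**The intermediate case.** Let $\gamma>0$, and let $\eta$ be an independent exponential variable of rate $\gamma$. The constant in [1, Theorem 3] is
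$$C_\gamma=\frac{pq\,P(X-W+\eta\le0)+p^2P(X+W+\eta\le0)+q\,Ee^{-\gamma W}}{(1-p\varphi)^2}.$$
The first two terms of the numerator add up to $pP(X+YW+\eta\le0)$. For real $z$ we have $P(z+\eta\le0)=e^{\gamma z^+}-e^{\gamma z}$. With $\alpha=Ee^{\gamma YW}<\infty$, equation (1) therefore gives
$$P(X+YW+\eta\le0)=Ee^{\gamma W}-\varphi\alpha .$$
The numerator thus equals $\alpha-p\varphi\alpha$. Hence $C_\gamma=\alpha/(1-p\varphi)$, as in (A).

**The Cramér case.** Put $R=e^W$ and $M=e^X\mathbf 1_{\{Y=1\}}$. The substitution $t=e^x$ in (8) and (9) gives
$$J=\int_0^\infty\big[P(R>t)-P(MR>t)\big]t^{\kappa-1}\,dt,$$
which is the integral in [1, Theorem 2]. In this notation, (B) says that $P(R>t)\sim\frac{J}{pm}t^{-\kappa}$.

The arXiv version of [1] divides this integral by $m=E[Xe^{\kappa X}]$. The normalisation in Goldie's theorem is $E[M^\kappa\log M]=pm$, and the following example confirms that the factor $p$ is needed.

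Let $X$ have density $\frac12e^{-|x|}$ and let $p=\frac34$. Then $\kappa=\frac12$ and $m=\frac{16}9$. Take $W\ge0$ with $P(W>x)=\frac35e^{-x/2}$ for $x\ge0$. Direct integration gives, for $x\ge0$,
$$P(X+W>x)=\tfrac45e^{-x/2}-\tfrac1{10}e^{-x},\qquad P(X-W>x)=P(X+W\le-x)=\tfrac3{10}e^{-x}.$$
Thus $\frac34P(X+W>x)+\frac14P(X-W>x)=\frac35e^{-x/2}$, so $W$ solves (1). Formula (3) gives $J=\frac12+\frac3{20}+\frac3{20}=\frac45$. Hence $J/(pm)=\frac35$ is the true constant, whereas $J/m=\frac9{20}$.
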